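\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fat}{\operatorname{fat}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dotminus}{\mathbin{\dot{-}}}

\begin{document}

\title{On majority certificates for real-valued classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the real-valued majority-certificates lemma of Aaronson and Drucker with bounds independent of the domain, and show that for each fixed accuracy the bounds are optimal. This answers two of their questions. The same method shows that a formula in continuous logic is NIP if and only if it has uniform honest definitions.
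\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite set, let $\F\subseteq[0,1]^{X}$ and let $f\in\F$. A \emph{certificate} is a pair $(p,B)$ with $p\in\F$ and $B\subseteq X$. A function $g\in\F$ \emph{passes} it with \emph{tolerance} $\alpha$ if $|g-p|\leq\alpha$ on $B$. One small certificate may be unable to pin down $f$ (think of the zero function among the indicators of singletons), but a few of them together can. We say that $m$ certificates \emph{certify $f$ within $\eps$} if, whenever $g_{i}$ passes the $i$-th certificate for all $i<m$, the average of the $g_{i}$ is within $\eps$ of $f$ everywhere on $X$.

Suppose that $|X|=2^{n}$ and that $\F$ has fat-shattering dimension $d$ at a scale proportional to $\eps$ (see Definition \ref{def:fat}). The \emph{real majority-certificates lemma} of Aaronson and Drucker \cite{AD} says that $f$ is certified within $\eps$ by $O(n/\eps^{2})$ certificates with
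\[
|B|=O\bigl((n+\eps^{-2}\log^{2}(1/\eps))\,d\bigr),\qquad\alpha=\Omega\Bigl(\frac{\eps}{(n+\log(1/\eps))\,d}\Bigr).
\]
It is the main tool in their proof that $\mathsf{BQP/qpoly}\subseteq\mathsf{QMA/poly}$. They asked whether the size and the number of the certificates can be improved or are essentially optimal, and whether the tolerance can be made to depend on $\eps$ alone.

For Boolean classes, where tolerance plays no role, the dependence on $n$ was removed by work in model theory. Eshel and Kaplan \cite{EK} combined the minimax argument of Moran and Yehudayoff \cite{MY} with the bounds on the recursive teaching dimension in \cite{CCT,HWLW}. They wrote every type over a finite set as a majority of boundedly many types, each isolated by boundedly many parameters. With the bound of \cite{HWLW} this gives certificates of size $O(d^{2})$. Bays, Kaplan and Simon \cite{BKS} extended the method to infinite sets. For real-valued classes, sample compression schemes of bounded size were found in \cite{HKS}. There the decoder relies on a fixed choice of one function fitting the retained sample, whereas a certificate has to control all of them. As far as we know, both questions remained open.

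Our main theorem answers the two questions.

\begin{mainthm}
There is an absolute constant $c>0$ with the following property. Let $X$ be finite, $f\in\F\subseteq[0,1]^{X}$ and $0<\eps<1$, and let $d\geq1$ bound the fat-shattering dimension of $\F$ at scale $c\eps$. Then $f$ is certified within $\eps$ by $m$ certificates of size at most $k$ with tolerance $\alpha$, where
\[
k=O\Bigl(\frac{d\log^{2}(2/\eps)}{\eps^{2}}\Bigr),\quad\alpha=\Omega\Bigl(\frac{\eps^{2}}{d\log(2/\eps)}\Bigr),\quad m\leq\min\Bigl\{(2/\eps)^{O(d)},\,O\Bigl(\frac{\log(2|X|)}{\eps^{2}}\Bigr)\Bigr\}.
\]
For fixed $\eps$, each of these bounds is optimal up to the implied constant. In particular, the tolerance cannot be a function of $\eps$ alone.
\end{mainthm}

(See Theorem \ref{thm:main} for the upper bounds and Proposition \ref{prop:lower} for the precise lower bounds.)

There are two ingredients in the proof.

The first is the idea of \cite{EK}. For each probability measure on $X$, one approximates $f$ by an object which is \emph{isolated} by a few points. The minimax theorem and the VC-theorem then select boundedly many of these objects whose average is correct everywhere.

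The second is a supply of isolated objects. In \cite{EK} and in \cite{AD} these are single functions. For real-valued classes this cannot give bounds in terms of the dimension alone, since a class of dimension at most $5$ may have no isolated function (Proposition \ref{prop:noisolation}). We isolate a finite list of functions instead, in the sense that at every point of $X$, most members of the list are determined by their values on one small set. The list is the set of leaves of a decision tree. If isolation fails at some point then the tree grows by a constant factor, and this can happen only $O(d)$ times when $\eps$ is fixed.

The method has a consequence in model theory. Chernikov and Simon \cite{CS} proved that NIP theories have uniform honest definitions, and \cite{BKS} showed that it is enough for the formula in question to be NIP. In continuous logic, the result for theories is due to Anderson \cite{And}. We prove the result for single formulas (Theorem \ref{thm:honest}).

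\begin{rem}
Several steps have antecedents. The count in Claim \ref{claim:leaves} is the separating-tree argument of Mendelson and Vershynin \cite{MV}, which goes back to \cite{ABCH}. Playing the growth of a partition against the Sauer--Shelah lemma also drives the compression scheme of Cai et al.\ \cite{Cai}. The descent in the proof of Theorem \ref{thm:main}(2) is modeled on the dimension descent of Chernikov \cite{Che}. The contrast between isolating a function and isolating an average is known in Banach space geometry, as that between dentability and small convex combinations of slices \cite{GGMS}.

Section \ref{sec:proof} gives the preliminaries and proves the main theorem. Section \ref{sec:logic} deals with continuous logic, and Section \ref{sec:open} lists some open questions.
\end{rem}

\section{Proof of the main theorem}\label{sec:proof}

In this section $X$ may be infinite unless we say otherwise. We write $t^{+}$ for $\max\{t,0\}$. All implied constants are absolute.

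\begin{defn}\label{def:fat}
(Fat-shattering dimension) Let $\F\subseteq[0,1]^{X}$ and $\gamma>0$. Suppose that $Y\subseteq X$ is finite and $s:Y\to\mathbb{R}$. We say that $\F$ \emph{$\gamma$-shatters} $(Y,s)$ if for every $Y'\subseteq Y$ there is $g\in\F$ with $g\geq s+\gamma$ on $Y'$ and $g\leq s-\gamma$ on $Y\setminus Y'$. Note that then $s$ takes values in $[\gamma,1-\gamma]$. The supremum of $|Y|$ over all such pairs is denoted by $\fat_{\gamma}(\F)$.
\end{defn}

\begin{defn}
(Error of a certificate) Fix $f\in\F$ and $\alpha\geq0$. For $p\in\F$, a finite $B\subseteq X$ and $b\in X$, let
\[
\err_{p,B}(b)=\sup\{|g(b)-f(b)|:g\in\F,\ |g-p|\leq\alpha\text{ on }B\}.
\]
If $\frac{1}{m}\sum_{i<m}\err_{p_{i},B_{i}}\leq\eps$ on $X$, then the certificates $(p_{i},B_{i})$ certify $f$ within $\eps$.
\end{defn}

\begin{rem}\label{rem:parts}
For $f\in\F$, the families $\{(g-f)^{+}:g\in\F\}$ and $\{(f-g)^{+}:g\in\F\}$ have $\fat_{\gamma}$ at most $\fat_{\gamma}(\F)$. Indeed, if the first one $\gamma$-shatters $(Y,s)$ then $s>0$, so $\F$ $\gamma$-shatters $(Y,f+s)$. For the second one use $f-s$.
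\end{rem}

The following is the usual real-valued form of Assouad's bound \cite{Ass}. We recall the proof.

\begin{fact}\label{fact:dual}
Let $h:U\times V\to[0,1]$. If $\fat_{\gamma/2}(\{h(u,\cdot):u\in U\})\leq d$, then
\[
\fat_{\gamma}(\{h(\cdot,v):v\in V\})<\lceil1/\gamma\rceil2^{d+1}.
\]
\end{fact}

\begin{proof}
Suppose that the second family $\gamma$-shatters $(Y,s)$ with $|Y|=\lceil1/\gamma\rceil2^{d+1}$. On some $2^{d+1}$ elements of $Y$, the values of $s$ lie in one interval of length $\gamma$, with midpoint $t$ say. Index these elements as $u_{J}$ for $J\subseteq\{0,\dots,d\}$. For each $i\leq d$ there is $v_{i}$ with $h(u_{J},v_{i})\geq t+\gamma/2$ when $i\in J$, and $h(u_{J},v_{i})\leq t-\gamma/2$ otherwise. So the first family $\gamma/2$-shatters $d+1$ points, a contradiction.
\end{proof}

\begin{fact}\label{fact:uc}
\cite{BL} (Uniform convergence) There are absolute constants $C_{0}\geq1$ and $0<c_{0}\leq1/2$ such that the following holds. Let $0<\delta\leq1/2$, $D\geq1$ and $\G\subseteq[0,1]^{Y}$ with $\fat_{c_{0}\delta}(\G)\leq D$. Put $N(D,\delta)=\lceil C_{0}D\delta^{-2}\ln^{2}(2/\delta)\rceil$. If $\mu$ is a finitely supported probability measure on $Y$ and $y_{i}$, $i<N=N(D,\delta)$, are independent samples from $\mu$, then
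\[
\mathbb{E}\,\sup_{g\in\G}\Bigl|\frac{1}{N}\sum_{i<N}g(y_{i})-\int g\,d\mu\Bigr|\leq\delta.
\]
\end{fact}

(In \cite{BL} the bound is stated with high probability. Take both the accuracy and the failure probability to be $\delta/2$.)

\begin{fact}\label{fact:minimax}
\cite{vN} (Minimax) Let $Y$ be finite and nonempty, $E\subseteq[0,1]^{Y}$ and $\delta>0$. Suppose that for every probability measure $\mu$ on $Y$ there is $e\in E$ with $\int e\,d\mu\leq a$. Then some convex combination of members of $E$ is at most $a+\delta$ everywhere on $Y$.
\end{fact}

(Apply von Neumann's theorem to a finite subset of $E$ which is $\delta$-dense in the supremum norm.)

The remaining tool in \cite{EK} is that every finite Boolean class of bounded VC-dimension has a member isolated by boundedly many points. Before replacing this tool, we show that it has no real-valued analogue with a fixed tolerance.

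\begin{prop}\label{prop:noisolation}
For all $k$ and $\alpha>0$ there are a finite set $X$ and a nonempty $\F\subseteq[0,1]^{X}$, with $\fat_{\gamma}(\F)\leq5$ for all $\gamma>0$, such that every certificate $(p,B)$ with $|B|\leq k$ is passed with tolerance $\alpha$ by some $g\in\F$ with $\|g-p\|_{\infty}=1$.
\end{prop}

\begin{proof}
Fix an integer $N\geq\max\{2,1/\alpha\}$. Let $X$ be the vertex set of a finite graph with girth greater than $2N$ and all degrees at least $k+2$ \cite{ES}. For each path $x_{1},\dots,x_{N}$, put in $\F$ the function which sends $x_{i}$ to $i/N$ and vanishes off the path.

Suppose that $p$ comes from $x_{1},\dots,x_{N}$. Choose a neighbor $b$ of $x_{N}$ outside $B\cup\{x_{N-1}\}$. By the girth, $b$ is not on the path. The function $g$ coming from $x_{2},\dots,x_{N},b$ is within $1/N$ of $p$ away from $b$, while $g(b)-p(b)=1$.

Now suppose that $(Y,s)$ is $\gamma$-shattered and $|Y|\geq2$. Some function is positive on all of $Y$, so $Y$ lies on a path with $N$ vertices. Let $y,y'$ be the first and last points of $Y$ on this path, and let $Q$ be the segment between them. By the girth, a function in $\F$ which is positive at $y$ and $y'$ is positive on all of $Q$. So on $Q$ it has the form $(a+j)/N$ or $(a-j)/N$, where $j$ is the distance from $y$. For each sign these restrictions are linearly ordered, and thus give at most $|Y|-1$ patterns on $Y\setminus\{y,y'\}$. Hence $2^{|Y|-2}\leq2(|Y|-1)$, and $|Y|\leq5$.
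\end{proof}

Here is the main result. Part (2) is needed only in Section \ref{sec:logic}.

\begin{thm}\label{thm:main}
Let $c=c_{0}/80$. For $0<\eps<1$ and an integer $d\geq1$ there are
\[
\alpha=\Omega\bigl(\eps^{2}/(d\log(2/\eps))\bigr)\quad\text{and}\quad m=(2/\eps)^{O(d)},
\]
depending only on $\eps$ and $d$, such that the following hold whenever $f\in\F\subseteq[0,1]^{X}$ and $\fat_{c\eps}(\F)\leq d$.
\begin{enumerate}
\item If $X$ is finite, then there are certificates $(p_{i},B_{i})$, $i<m$, of size $O(d\eps^{-2}\log^{2}(2/\eps))$, such that $\frac{1}{m}\sum_{i<m}\err_{p_{i},B_{i}}\leq\eps$ on $X$. The same is true with $\lceil2\eps^{-2}\ln(2|X|)\rceil$ in place of $m$.
\item If $\F$ is closed in the product topology and $A\subseteq X$ is finite, then there are certificates $(p_{i},B_{i})$, $i<m$, of size $O(d^{2}\eps^{-3}\log^{3}(2/\eps))$, such that
\[
\frac{1}{m}\sum_{i<m}\err_{p_{i},B_{i}}\leq\eps\text{ on }A\qquad\text{and}\qquad\frac{1}{m}\sum_{i<m}|p_{i}-f|\leq\eps\text{ on }X.
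\]
\end{enumerate}
\end{thm}

For the next few claims, fix $\eps,d,X,\F$ and $f$ as in the theorem, with $X\neq\emptyset$. Let $\delta=\eps/40$, so that $\fat_{\gamma}(\F)\leq d$ for all $\gamma\geq c_{0}\delta/2$. Put
\[
k_{0}=d\lceil16\delta^{-1}\ln(1/\delta)\rceil,\qquad\alpha=\frac{\delta}{2k_{0}},\qquad L=\lfloor\delta^{-5d}\rfloor,
\]
\[
k_{1}=N(d,\delta),\qquad D=\lceil1/(c_{0}\delta)\rceil2^{d+1},\qquad u=N(D,\delta),\qquad m=uL.
\]
Then $\alpha$ and $m$ satisfy the stated estimates. Let $\Gamma$ be the set of multiples of $\delta$ in $(0,1)$.

\begin{defn}\label{def:tree}
Let $A\subseteq X$, let $B\subseteq X$ be finite, and let $0\leq j\leq k_{0}$. A \emph{$j$-tree over $(B,A)$} is a finite rooted tree $T$ in which each inner node has a \emph{low} child and a \emph{high} child. Inner nodes are labeled by pairs $(x,t)\in A\times\Gamma$ and leaves by members of $\F$, subject to the following conditions.
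\begin{enumerate}
\item[(T1)] The set $W(T)$ of points $x$ occurring in labels of inner nodes has size at most $j$.
\item[(T2)] There are at least $(1+\delta)^{j}$ leaves.
\item[(T3)] Every leaf $p$ satisfies $|p-f|\leq j\alpha$ on $B$.
\item[(T4)] At a node labeled $(x,t)$, every leaf $p$ descending from the high child has $p(x)\geq t+\delta-j\alpha$, and every leaf $p$ descending from the low child has $p(x)\leq t-\delta+j\alpha$.
\end{enumerate}
Since $j\alpha\leq\delta/2$, distinct leaves have distinct labels, and we identify a leaf with its label. For $b\in X$, let $e_{T}(b)$ be the average of $|p(b)-f(b)|$ over the leaves $p$ of $T$.
\end{defn}

\begin{claim}\label{claim:leaves}
Every $j$-tree has at most $L$ leaves. In particular, there is no $k_{0}$-tree.
\end{claim}

\begin{proof}
Let $T$ be a $j$-tree. For a set $P$ of leaves, let $\Sh(P)$ be the set of pairs $(Y,s)$, with $Y\subseteq W(T)$ and $s:Y\to\Gamma$, which are $\delta/2$-shattered by $P$. We show by induction that $|\Sh(P)|\geq|P|$ whenever $P$ is the set of leaves descending from a node.

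A single leaf shatters the empty pair. Consider an inner node labeled $(x,t)$, and let $P_{0}$ and $P_{1}$ be the sets of leaves descending from its low and high children. By (T4), the value at $x$ is at most $t-\delta/2$ on $P_{0}$ and at least $t+\delta/2$ on $P_{1}$. Let $(Y,s)\in\Sh(P_{0})\cap\Sh(P_{1})$. Then $x\notin Y$, since otherwise $P_{0}$ would give $s(x)\leq t-\delta$ and $P_{1}$ would give $s(x)\geq t+\delta$. The pair obtained by adding $x$ to $Y$ with $s(x)=t$ is shattered by $P_{0}\cup P_{1}$, but by neither $P_{0}$ nor $P_{1}$. Distinct pairs give distinct new pairs, so
\[
|\Sh(P_{0}\cup P_{1})|\geq|\Sh(P_{0})\cup\Sh(P_{1})|+|\Sh(P_{0})\cap\Sh(P_{1})|=|\Sh(P_{0})|+|\Sh(P_{1})|.
\]
This completes the induction.

Every shattered pair has $|Y|\leq d$. Also $|W(T)|\leq k_{0}$ and $|\Gamma|\leq1/\delta$. Hence the number of leaves is at most
\[
\delta^{-d}\sum_{i\leq d}\binom{k_{0}}{i}\leq\Bigl(\frac{ek_{0}}{d\delta}\Bigr)^{d}\leq\bigl(47\delta^{-2}\ln(1/\delta)\bigr)^{d}\leq\delta^{-5d},
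\]
where we used $\delta\leq1/40$. A $k_{0}$-tree would have at least $(1+\delta)^{k_{0}}\geq e^{\delta k_{0}/2}\geq\delta^{-8d}$ leaves, which is too many.
\end{proof}

The single leaf $f$ is a $0$-tree over any $(B,A)$. Let $r(B,A)$ be the largest $j$ for which there is a $j$-tree over $(B,A)$, so that $0\leq r(B,A)<k_{0}$. An $r(B,A)$-tree over $(B,A)$ is called \emph{maximal over $(B,A)$}. The next claim says that the leaves of a maximal tree are isolated on average. It is the second ingredient from the introduction.

\begin{claim}\label{claim:isolation}
Let $T$ be maximal over $(B,A)$ and let $b\in A$. Then the average of $\err_{p,B\cup W(T)}(b)$ over the leaves $p$ of $T$ is at most $e_{T}(b)+4\delta$.
\end{claim}

\begin{proof}
Let $r=r(B,A)$. Call a leaf $p$ \emph{bad} if there is $g_{p}\in\F$ such that
\[
|g_{p}-p|\leq\alpha\text{ on }B\cup W(T)\qquad\text{and}\qquad|g_{p}(b)-p(b)|\geq3\delta.
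\]
Suppose that the proportion of bad leaves is at least $\delta$. For each bad $p$ there is $t_{p}\in\Gamma$ such that one of $p(b),g_{p}(b)$ is at most $t_{p}-\delta$ and the other is at least $t_{p}+\delta$. Replace the leaf $p$ by an inner node labeled $(b,t_{p})$, with children $p$ and $g_{p}$ in the appropriate order.

The new tree uses at most $r+1$ points and has at least $(1+\delta)^{r+1}$ leaves. Condition (T4) holds at the new nodes by the choice of $t_{p}$. Condition (T3), and condition (T4) at the old nodes, hold with $r+1$ in place of $r$ because $|g_{p}-p|\leq\alpha$ on $B\cup W(T)$. As $r+1\leq k_{0}$, we have built an $(r+1)$-tree over $(B,A)$, a contradiction.

So the proportion of bad leaves is less than $\delta$. A bad leaf has error at most $1$ at $b$, and any other leaf $p$ has error at most $|p(b)-f(b)|+3\delta$.
\end{proof}

The next two claims adapt the first ingredient.

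\begin{claim}\label{claim:net}
For every finitely supported probability measure $\mu$ on $X$ there is $B_{\mu}\subseteq X$ of size at most $k_{1}$ such that $\int e_{T}\,d\mu\leq3\delta$ for every $j$-tree $T$ over any $(B,A)$ with $B\supseteq B_{\mu}$.
\end{claim}

\begin{proof}
Write $|g-f|=(g-f)^{+}+(f-g)^{+}$. By Remark \ref{rem:parts} and Fact \ref{fact:uc}, there are $k_{1}$ points, possibly with repetitions, such that for every $g\in\F$ the average of $|g-f|$ over these points is within $2\delta$ of $\int|g-f|\,d\mu$. Let $B_{\mu}$ be the set of these points. By (T3), every leaf $p$ of $T$ has $|p-f|\leq\delta$ on $B_{\mu}$, so $\int|p-f|\,d\mu\leq3\delta$.
\end{proof}

\begin{claim}\label{claim:sample}
Let $Y\subseteq X$ be finite and nonempty, and let $\mathcal{T}$ be a set of trees as in Definition \ref{def:tree}. Suppose that for every probability measure $\mu$ on $Y$ there is $T\in\mathcal{T}$ with $\int e_{T}\,d\mu\leq3\delta$. Then there are $T_{0},\dots,T_{u-1}\in\mathcal{T}$ with $\frac{1}{u}\sum_{i<u}e_{T_{i}}\leq6\delta$ on $Y$.
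\end{claim}

\begin{proof}
By Fact \ref{fact:minimax} there is a finitely supported probability measure $\nu$ on $\mathcal{T}$ with $\int e_{T}(b)\,d\nu(T)\leq4\delta$ for all $b\in Y$. Draw $T_{0},\dots,T_{u-1}$ independently from $\nu$, and then draw a uniformly random leaf $g_{i}$ of each $T_{i}$. The $g_{i}$ are independent samples from a finitely supported measure on $\F$, and $\mathbb{E}|g_{i}(b)-f(b)|\leq4\delta$ for all $b\in Y$.

Consider the two families of functions on $\F$ given by $g\mapsto(g(b)-f(b))^{+}$ and by $g\mapsto(f(b)-g(b))^{+}$, as $b$ ranges over $Y$. By Remark \ref{rem:parts} and Fact \ref{fact:dual}, both have $\fat_{c_{0}\delta}$ at most $D$. So Fact \ref{fact:uc} gives
\[
\mathbb{E}\,\max_{b\in Y}\frac{1}{u}\sum_{i<u}|g_{i}(b)-f(b)|\leq4\delta+2\delta.
\]
Given the trees, the conditional expectation of $|g_{i}(b)-f(b)|$ is $e_{T_{i}}(b)$. By Jensen's inequality, $\mathbb{E}\max_{b\in Y}\frac{1}{u}\sum_{i<u}e_{T_{i}}(b)\leq6\delta$, and some outcome is as required.
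\end{proof}

\begin{claim}\label{claim:assemble}
Suppose that $T_{i}$ is maximal over $(B_{i},A)$ for $i<u$, and that $\frac{1}{u}\sum_{i<u}e_{T_{i}}\leq6\delta$ on $X$. Then there is a list of $m$ certificates, each of the form $(p,B_{i}\cup W(T_{i}))$ with $p$ a leaf of $T_{i}$, over which the average error is at most $\eps/2$ on $A$ and the average of $|p-f|$ is at most $\eps/2$ on $X$.
\end{claim}

\begin{proof}
Let $n_{i}\leq L$ be the number of leaves of $T_{i}$. Form a list of exactly $L$ leaves of $T_{i}$ in which each leaf occurs at most $\lceil L/n_{i}\rceil\leq2L/n_{i}$ times. The average of a nonnegative quantity over this list is at most twice its average over the leaves. Concatenate the $u$ lists. By Claim \ref{claim:isolation}, the average error on $A$ is at most $2(6\delta+4\delta)=\eps/2$. The average of $|p-f|$ is at most $12\delta\leq\eps/2$ on $X$.
\end{proof}

We can now prove the theorem.

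\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
For each probability measure $\mu$ on $X$, choose a tree which is maximal over $(B_{\mu},X)$, and let $\mathcal{T}$ be the set of these trees. By Claim \ref{claim:net}, Claim \ref{claim:sample} applies with $Y=X$. Claim \ref{claim:assemble} then gives $m$ certificates of size at most $k_{1}+k_{0}=O(d\eps^{-2}\log^{2}(2/\eps))$, with average error at most $\eps/2$ on $X$.

For the last assertion, draw $m'=\lceil2\eps^{-2}\ln(2|X|)\rceil$ of these certificates independently and uniformly. By Hoeffding's inequality, their average error at a given point exceeds $\eps$ with probability at most $e^{-m'\eps^{2}/2}\leq1/(2|X|)$. So some outcome works at all points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
If $B\subseteq B'$, then every $j$-tree over $(B',A)$ is a $j$-tree over $(B,A)$, so $r(B',A)\leq r(B,A)$. Start with $B=\emptyset$. As long as $r(B,A)$ can be lowered by adding at most $k_{1}$ points of $X$ to $B$, add them. This stops after fewer than $k_{0}$ steps, with $|B|\leq k_{0}k_{1}$. Let $\mathcal{T}$ be the set of trees which are maximal over this $(B,A)$.

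Let $\mu$ be a finitely supported probability measure on $X$. By the choice of $B$ we have $r(B\cup B_{\mu},A)=r(B,A)$. So a tree $T$ which is maximal over $(B\cup B_{\mu},A)$ belongs to $\mathcal{T}$, and $\int e_{T}\,d\mu\leq3\delta$ by Claim \ref{claim:net}. By Claim \ref{claim:sample}, for every finite nonempty $Y\subseteq X$ the set
\[
K_{Y}=\Bigl\{(T_{0},\dots,T_{u-1})\in\mathcal{T}^{u}:\frac{1}{u}\sum_{i<u}e_{T_{i}}\leq6\delta\text{ on }Y\Bigr\}
\]
is nonempty.

A tree in $\mathcal{T}$ has at most $L$ leaves, and $A\times\Gamma$ is finite. So up to isomorphism there are finitely many possibilities for its shape together with the labels of its inner nodes. For each possibility, the labelings of the leaves which satisfy (T3) and (T4) form a closed subset of a finite power of the compact space $\F$. This makes $\mathcal{T}$ a compact space on which each map $T\mapsto e_{T}(b)$ is continuous. The sets $K_{Y}$ are closed and have the finite intersection property, so they have a common point. Apply Claim \ref{claim:assemble} to it. The resulting certificates have size at most $k_{0}(k_{1}+1)=O(d^{2}\eps^{-3}\log^{3}(2/\eps))$.
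\end{proof}

It remains to prove the lower bounds. The condition $mk<|X|$ below only excludes systems large enough to inspect the whole domain.

\begin{prop}\label{prop:lower}
Let $0<\eps<1$. In each item there is a class $\F\subseteq[0,1]^{X}$ which contains $0$ and has $\fat_{\gamma}(\F)\leq d$ for all $\gamma>0$, such that the conclusion holds whenever $m$ certificates of size at most $k$ certify $0$ within $\eps$ with tolerance $\alpha\geq0$.
\begin{enumerate}
\item For any $d\geq1$ and any finite $X$: if $mk<|X|$, then $k\geq d$.
\item For any $d\geq1$ and any finite $X$: if $mk<|X|$, then $\alpha<1/d$.
\item For any $d,k\geq1$ and a suitable finite $X$: $m>2^{d-1}$.
\item For any $K\geq1$, all large $n$, $|X|=2^{n}$ and $d=\lceil4\log_{2}n\rceil$: if $k\leq K\log_{2}n$, then $m>n/(2\log_{2}(2K))$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(p_{i},B_{i})$, $i<m$, be the certificates. In each case, assuming that the conclusion fails, we find a point $b$ and functions $g_{i}$ passing the certificates with $g_{i}(b)=1$ for all $i$.

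In (1) and (2), choose $b\notin\bigcup_{i}B_{i}$. In both classes below every function has at most $d$ nonzero values, which bounds the dimension by $d$.

(1) Let $\F$ consist of the indicators of sets of size at most $d$. If $k<d$, let $g_{i}$ equal $p_{i}$ on $B_{i}$, $1$ at $b$, and $0$ elsewhere.

(2) Let $\F$ consist of the functions $X\to\{0,1/d,2/d,\dots,1\}$ which take each nonzero value at most once. Let $g_{i}(b)=1$ and $g_{i}(x)=(p_{i}(x)-1/d)^{+}$ for $x\neq b$. Then $g_{i}\in\F$, and it passes $(p_{i},B_{i})$ if $\alpha\geq1/d$.

For (3) and (4), let $(S_{x})_{x\in X}$ be a family of subsets of $\{1,\dots,N\}$. Let $\F=\{0,h_{1},\dots,h_{N}\}$, where $h_{l}$ is the indicator of $\{x:l\in S_{x}\}$. Assume that
\begin{itemize}
\item no $k$ of the sets $S_{x}$ cover $\{1,\dots,N\}$, and
\item every set of at most $M$ indices is contained in some $S_{x}$.
\end{itemize}
Each certificate is passed by some $h_{l}$: this is clear if $p_{i}\neq0$, and it follows from the first bullet if $p_{i}=0$. If $m\leq M$, the second bullet gives a point at which all these functions equal $1$. Hence $m>M$.

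(3) Take $M=2^{d-1}$ and $N=kM+1$, and let the $S_{x}$ be all the sets of size $M$. If $j\geq1$ points are shattered, then at least $2^{j-1}$ functions are nonzero at the first of them. So $2^{j-1}\leq M$ and $j\leq d$.

(4) Take $N=n^{3}$ and $M=\lfloor n/(2\log_{2}(2K))\rfloor$. The dimension is at most $\log_{2}|\F|\leq d$. We may assume that $k=\lfloor K\log_{2}n\rfloor$. Put each index in each $S_{x}$ independently with probability $q=1/(2K)$. Since $(1-q)^{k}\geq4^{-qk}\geq1/n$, a given $k$-tuple of sets covers all indices with probability at most $e^{-n^{2}}$, and there are $2^{nk}$ such tuples. Since $q^{M}\geq2^{-n/2}$, a given set of $M$ indices lies in no $S_{x}$ with probability at most $\exp(-2^{n/2})$, and there are at most $n^{3n}$ such sets. So for large $n$ both bullets hold with positive probability.
\end{proof}

\begin{rem}
For a Boolean class of VC-dimension $d$, the choice $\eps=1/3$ gives certificates of size $O(d)$ such that the majority of any functions passing them is exactly $f$. The Boolean lemma of \cite{AD} and the argument of \cite{EK} use larger certificates but give more, namely that each certificate is passed by a unique function. We make no claim about the optimal size under that stronger requirement.
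\end{rem}

\section{Honest definitions in continuous logic}\label{sec:logic}

Let $T$ now be a theory in continuous logic, not necessarily complete, and let $\varphi(x,y)$ be a formula with values in $[0,1]$. We say that $\varphi$ is \emph{NIP in $T$} if for every $\gamma>0$ there is $d$ such that, for all $M\vDash T$, the family $\{\varphi(a,\cdot):a\in M^{x}\}$ of functions on $M^{y}$ has $\fat_{\gamma}$ at most $d$ (see \cite{BY}). For $A\subseteq M^{y}$, we identify $S_{\varphi}(A)$ with the closure in $[0,1]^{A}$ of the restrictions of these functions to $A$.

In the following theorem we allow finitely many formulas rather than one. The usual coding of several formulas by parameters is not available when $A$ has very small diameter.

\begin{thm}\label{thm:honest}
The following are equivalent.
\begin{enumerate}
\item $\varphi$ is NIP in $T$.
\item (Uniform honest definitions) For every $\eps>0$ there is a finite set $\Psi$ of formulas $\psi(y,z)$, where $z$ is a finite tuple of copies of $y$, with the following property. For every $M\vDash T$, nonempty $A\subseteq M^{y}$, $p\in S_{\varphi}(A)$ and finite $A_{0}\subseteq A$, there are $\psi\in\Psi$ and a tuple $c$ from $A$ such that
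\[
p(b)\leq\psi(b,c)\text{ for all }b\in A,\qquad\psi(b,c)\leq p(b)+\eps\text{ for all }b\in A_{0}.
\]
\item (Uniform definability of types over finite sets) The same holds when $A=A_{0}$ is finite.
\end{enumerate}
\end{thm}

\begin{proof}
(1) implies (2). It is enough to obtain $2\eps$ in place of $\eps$, for $\eps<1$. Let $d\geq1$ be a bound given by (1) for half the scale required in Theorem \ref{thm:main}. Then $d$ is a bound at the required scale for every closure $S_{\varphi}(A)$. Let $m$, $\alpha$ and the size bound $k$ be given by Theorem \ref{thm:main}(2). They do not depend on $M$, $A$, $p$ or $A_{0}$.

Fix a finite $V\subseteq[0,1]$ such that every point of $[0,1]$ is within $\alpha/4$ of $V$. Write $s\dotminus t$ for $(s-t)^{+}$. For $v\in V^{k}$ let
\[
\theta_{v}(y,z_{0},\dots,z_{k-1})=\sup_{x}\Bigl(\varphi(x,y)\dotminus\frac{4}{\alpha}\max_{l<k}\bigl(|\varphi(x,z_{l})-v_{l}|\dotminus\tfrac{\alpha}{2}\bigr)\Bigr).
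\]
Let $\Psi$ consist of the formulas $\min\{1,\eps+\frac{1}{m}\sum_{i<m}\theta_{v^{i}}(y,z^{i})\}$ for $v^{0},\dots,v^{m-1}\in V^{k}$, where the $z^{i}$ are disjoint tuples of variables.

Given $M,A,p$ and $A_{0}$, apply Theorem \ref{thm:main}(2) to the domain $A$, the class $S_{\varphi}(A)$, the function $p$ and the finite set $A_{0}$. We get certificates $(p_{i},B_{i})$ for $i<m$. Enlarging $B_{i}$ does not increase the error, so we may assume that $B_{i}\neq\emptyset$. Enumerate $B_{i}$ as a $k$-tuple $c^{i}$, allowing repetitions, and choose $v^{i}\in V^{k}$ with $|v_{l}^{i}-p_{i}(c_{l}^{i})|\leq\alpha/4$ for all $l$. We claim that for every $b\in A$,
\[
p_{i}(b)\leq\theta_{v^{i}}(b,c^{i})\leq p(b)+\err_{p_{i},B_{i}}(b).
\]
For the first inequality, let $0<\eta\leq\alpha/4$ and choose $a\in M^{x}$ such that $\varphi(a,\cdot)$ is within $\eta$ of $p_{i}$ on $B_{i}\cup\{b\}$. At $x=a$ the maximum in $\theta_{v^{i}}$ vanishes, so the supremum is at least $p_{i}(b)-\eta$. For the second, let $a\in M^{x}$ be arbitrary. If the maximum is at least $\alpha/4$ at $x=a$, then $a$ contributes $0$ to the supremum. Otherwise $\varphi(a,\cdot)$ is within $\alpha$ of $p_{i}$ on $B_{i}$, and $a$ contributes at most $\varphi(a,b)\leq p(b)+\err_{p_{i},B_{i}}(b)$.

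Now average over $i$. The corresponding $\psi\in\Psi$, with parameters $c^{0},\dots,c^{m-1}$, is at least $p$ on $A$ and at most $p+2\eps$ on $A_{0}$.

(2) implies (3) is trivial.

(3) implies (1). Given $\gamma$, take $\Psi$ for $\eps=\gamma$, and let $k$ be the number of copies of $y$ in $z$. If $A$ is $\gamma$-shattered, then it carries $2^{|A|}$ types at pairwise distance at least $2\gamma$ in the supremum norm. No two of them can use the same pair $(\psi,c)$. So $2^{|A|}\leq|\Psi|\,|A|^{k}$, which bounds $|A|$.
\end{proof}

\begin{rem}
With countably many parameters from $A$, the error can be removed. Let $\psi_{n}$ be given by (2) for $\eps=2^{-n}$, each with its own parameters. Put $\chi_{0}=\psi_{0}$ and
\[
\chi_{n+1}=\min\{\chi_{n},\max\{\psi_{n+1},\chi_{n}\dotminus2^{-n}\}\}.
\]
By induction, $\chi_{n}\geq p$ on $A$ and $\chi_{n}\leq p+2^{-n}$ on $A_{0}$. Since $|\chi_{n+1}-\chi_{n}|\leq2^{-n}$ identically, the limit is a definable predicate. It is at least $p$ on $A$ and equals $p$ on $A_{0}$.
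\end{rem}

\section{Open questions}\label{sec:open}

\subsection{Dependence on the accuracy}

Our bounds are sharp in $d$ and $|X|$, but we have not determined the dependence on $\eps$. For $\eps\leq1/2$, multiplying the class in Proposition \ref{prop:lower}(2) by $2\eps$ shows that the tolerance must be less than $2\eps/d$. Theorem \ref{thm:main} gives $\Omega(\eps^{2}/(d\log(2/\eps)))$.

\begin{question}
Does Theorem \ref{thm:main}(1) hold with $\alpha=\Omega(\eps/d)$?
\end{question}

\subsection{The size of honest definitions}

The descent in Theorem \ref{thm:main}(2) costs an extra factor of $d$ in the size of the certificates.

\begin{question}
For fixed $\eps$, does Theorem \ref{thm:main}(2) hold with certificates of size $O(d)$?
\end{question}

The formulas in Theorem \ref{thm:honest} have exponentially many parameters in terms of $d$. Proposition \ref{prop:lower}(3) shows that exponentially many certificates are needed in general. However, different certificates may share points, and the sample compression schemes of \cite{Cai} for Boolean classes have polynomial size.

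\begin{question}
For fixed $\eps$, can the number of parameters in Theorem \ref{thm:honest}(2) be bounded by a polynomial in the fat-shattering dimension?
\end{question}

\end{document}
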